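# Statistical Inference and A/B Testing for Second-Price Pacing Equilibria: Gaussian Limits at an Exponential Sample Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We develop statistical inference and A/B testing for second-price pacing equilibria (SPPE), and we determine their sample complexity. SPPE have no convex program and need not be unique, so the existing first-price theory does not apply to them.

For every bounded value distribution and almost every budget vector, we show that there are finitely many equilibria, and that each has a central limit theorem and asymptotically valid confidence intervals. No smoothness, tie-freeness or strict complementarity is assumed. The price of inference is exponential in the number $n$ of buyers. With randomly perturbed budgets and multipliers bounded away from zero, $e^{\Theta(n)}/\varepsilon^2$ items are necessary and sufficient to estimate revenue within $\varepsilon$. The lower bound holds for markets with a unique equilibrium. Below exponential sample size, no experimental design finds even the sign of a constant-size treatment effect. For prices that mix the top two bids, the sample complexity becomes nearly linear in $n$ exactly when the winner's bid has weight at least one half.

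## 1 Introduction

An advertising platform cannot evaluate a change by simply exposing half of its traffic to it. Advertisers have budgets, so money spent on treated impressions is missing from the untreated ones. The usual remedy is *budget splitting*: budgets and traffic are both divided, and two separate markets are run. The experimenter then holds one market equilibrium per arm and must decide whether their difference is real.

Most platforms enforce budgets by *pacing*, which multiplies all values of an advertiser by a common factor in $(0,1]$. For first-price auctions, Liao and Kroer (2023) showed how to analyze such an experiment. Their equilibrium solves a convex program, so the observed market is an $M$-estimator of a limit market. Under smoothness and strict complementarity, this gives central limit theorems (CLTs) and confidence intervals.

Second-price auctions are also widely used, and they are the format in which pacing is a best response. Here the convex program is gone. Equilibria can be multiple (Conitzer et al., 2022b), and finding one is PPAD-hard (Chen et al., 2024). Liao and Kroer (2024a) leave this setting open and expect satisfactory inference for it to be much harder. This leads to our question.

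> *Can a second-price platform learn its equilibrium revenue from an experiment, and how much traffic does that take?*

We answer it for every price of the form $\alpha\cdot(\text{highest bid})+(1-\alpha)\cdot(\text{second-highest bid})$. The main case is $\alpha=0$. There are three contributions.

**Asymptotic inference without regularity assumptions.** We replace the convex program by a global Lipschitz parametrization of all equilibria. For every value distribution and almost every budget vector, it yields finitely many equilibria, a CLT at each, and a consistent variance estimator (Theorems 1 and 5).

**The sample complexity.** We prove exponential upper and lower bounds that match up to the constant in the exponent (Theorems 2 and 3). The lower bound is information-theoretic and survives a constant relative perturbation of every budget. Theorem 4 locates the transition to polynomial sample size. For fixed $\alpha$ and smallest budget of order $1/n$, estimating revenue within $\varepsilon$ takes the following number of items.

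| Price rule | Budgets | Items |
|---|---|---|
| $1/2<\alpha<1$ | worst case | $\tilde\Theta(n/\varepsilon^2)$ |
| $\alpha=1/2$ | worst case | $\tilde\Theta(n/\varepsilon^4)$ |
| $0\le\alpha<1/2$ | worst case | no finite number |
| $0\le\alpha<1/2$ | randomly perturbed, multipliers bounded below | $e^{\Theta(n)}/\varepsilon^2$ |

**Validity and limits of A/B testing.** Budget splitting is asymptotically valid on second-price platforms (Theorem 6). With subexponential traffic, there are markets in which no design does noticeably better than a coin flip (Theorem 7).

**Notations.** We write $\|\cdot\|$ for the maximum norm and $e_i$ for the $i$-th unit vector. Logarithms and exponentials of vectors act entrywise. The constants $c,C>0$ may change from line to line, and $\tilde\Theta$ hides a factor $\log n$. Statements about suprema are in outer probability where needed. Related works are discussed in Appendix A.

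## 2 Statistical Model for Pacing Equilibria

### 2.1 The Limit Equilibrium

There are $n\ge2$ buyers with budgets $b\in(0,\infty)^n$. We identify an item with its value vector $\theta=(v_1,\dots,v_n)\in[0,1]^n$. The *supply* $s$ is an arbitrary Borel probability measure on items, and $\mathbb E$ or $P$ denotes integration against it.

Buyer $i$ has a multiplier $\beta_i=e^{y_i}\in(0,1]$ and bids $\beta_iv_i$. Let $M_1\ge M_2$ be the two largest bids on $\theta$, and let $W(\theta,y)$ be the set of highest bidders. For a fixed $\alpha\in[0,1]$, the price and the revenue are
$$p(\theta,y)=\alpha M_1+(1-\alpha)M_2,\qquad R(y)=\mathbb E[p(\theta,y)].$$

**Definition 1 (Limit equilibrium).** The vector $\beta$, or equivalently $y$, is an equilibrium for $(b,s)$ if there is a measurable allocation $x$ such that:

1. $x(\theta)$ is a probability vector supported on $W(\theta,y)$;
2. each spend $\zeta_i=\mathbb E[p(\theta,y)x_i(\theta)]$ is at most $b_i$;
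3. $\zeta_i=b_i$ whenever $\beta_i<1$.

This is the SPPE for $\alpha=0$ and the first-price pacing equilibrium for $\alpha=1$. When we count equilibria, we count multiplier vectors. Limit quantities carry a star, so $\mathrm{REV}^*=R(y^*)$ and $p^*=p(\cdot,y^*)$. Three facts are immediate.

- **(F1)** $|p(\theta,y)-p(\theta,y')|\le\|y-y'\|$. If $p(\theta,y)=0$ for one $y$, this holds for all $y$.
- **(F2)** For each $\theta$, $W(\theta,y')\subseteq W(\theta,y)$ for all $y'$ close enough to $y$.
- **(F3)** Always $\zeta_i\le\beta_i$. Hence $\beta_i\ge\min(1,b_i)$ in equilibrium.

### 2.2 The Observed Equilibrium

We observe the budgets and i.i.d. items $\gamma=(\theta^1,\dots,\theta^t)$ from $s$. Let $P_t$ be their empirical measure.

**Definition 2 (Observed equilibrium).** An observed equilibrium $\beta^\gamma=e^{y^\gamma}$ is an equilibrium for $(b,P_t)$. Its allocation is $x^\gamma$, its prices are $p^\gamma=p(\cdot,y^\gamma)$, and its revenue is $\mathrm{REV}^\gamma=P_tp^\gamma$.

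### 2.3 A Lipschitz Chart for Equilibria

Our substitute for convexity is a comparison inequality that holds with or without ties. Let $\varphi(\eta)=\alpha e^\eta+(1-\alpha)e^{-\eta}$.

**Lemma 1 (Comparison).** Let $y,y'$ be equilibria for $(b,s)$ and $(b',s)$. Suppose $\eta=\|y'-y\|=\max_i(y_i'-y_i)>0$. Then some buyer $i$ has $y_i'-y_i=\eta$ and $b_i'\ge\varphi(\eta)b_i$.

For $\alpha<1/2$, a buyer's multiplier can rise while her budget falls, but only at a bounded rate. So equilibria are not a function of the budgets. They are, however, a function of the coordinates $z_i=\log(b_i\beta_i^2)$.

**Lemma 2 (Chart).** Fix $s$. For each $z\in\mathbb R^n$ there is exactly one pair $(Y(z),U(z))$ such that $Y(z)$ is an equilibrium for the budgets $e^{U(z)}$ and $2Y(z)+U(z)=z$. Moreover:

1. $Y$ is 1-Lipschitz and $U$ is 3-Lipschitz.
2. $\psi(U_i(z))\le z_i\le U_i(z)$, where $\psi(a)=\min(a,3a)$.
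3. Let $\mathcal D=\prod_i[l_i,r_i]$ with $l_i<\psi(u_i)$ and $r_i>u_i$. Then $U^{-1}(u)$ lies in the interior of $\mathcal D$, and the Brouwer degree $\deg(U,\mathcal D,u)$ equals $1$.

Proofs are in Appendix B. The equilibria for budgets $b$ thus correspond one-to-one to the solutions of $U(z)=\log b$. We write $Y_t,U_t$ for the chart of the observed market.

## 3 Statistical Inference

Call $b$ *regular* for $s$ if, at every solution of $U(z)=\log b$, the maps $Y$ and $R\circ Y$ are differentiable and $DU(z)$ is invertible.

### 3.1 Central Limit Theorems

**Theorem 1.** Fix any $\alpha\in[0,1]$ and any supply $s$. Lebesgue-almost every $b$ is regular, and for regular $b$ the following hold.

1. The number of limit equilibria is finite and odd. For each of them, $\beta^*$, there are $G\in\mathbb R^{n\times n}$ and $g\in\mathbb R^n$ such that limit equilibria $\beta=e^y$ for budgets $b'$ satisfy
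$$\beta-\beta^*=G(b'-b)+o(\|b'-b\|),\qquad R(y)-\mathrm{REV}^*=g^\top(b'-b)+o(\|b'-b\|)\tag{1}$$
as $(\beta,b')\to(\beta^*,b)$.
2. The Hausdorff distance between the sets of observed and limit equilibria is $O_p(t^{-1/2})$.
3. Let $\mathcal N$ be a closed neighborhood of $\beta^*$ containing no other limit equilibrium. Define the influence functions
$$D_\beta=-G(p^*x^*-\mathbb E[p^*x^*]),\qquad D_{\rm REV}=p^*(1-g^\top x^*)-\mathbb E[p^*(1-g^\top x^*)].$$
Uniformly over the observed equilibria in $\mathcal N$,
$$\beta^\gamma-\beta^*=P_tD_\beta+o_p(t^{-1/2}),\qquad \mathrm{REV}^\gamma-\mathrm{REV}^*=P_tD_{\rm REV}+o_p(t^{-1/2}).$$

In particular, $\sqrt t(\mathrm{REV}^\gamma-\mathrm{REV}^*)$ converges in distribution to $N(0,\sigma^2_{\rm REV})$, where $\sigma^2_{\rm REV}=\mathbb E[D_{\rm REV}^2]$. Proof in Appendix D.1.

The number $g_i$ is the marginal revenue from buyer $i$'s budget. So an extra item contributes its price, minus the revenue that the winner's payment would have generated elsewhere. The proof also shows that $D_{\rm REV}$ does not depend on how ties are broken, and that it is the efficient influence function.

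### 3.2 Minimax Sample Complexity

Theorem 1 does not say how large $t$ must be. For $\alpha<1/2$, worst-case budgets admit no finite bound (Theorem 4). We therefore perturb them, as in smoothed analysis.

**Definition 3 (Smoothed market).** Fix $\rho,\underline b\in(0,1]$ and $L\ge0$. A smoothed market consists of a supply $s$ and nominal budgets $\bar b_i\ge\underline b$ with the following property: whenever $\|\log b-\log\bar b\|\le2\rho$, every limit equilibrium has all $\beta_i\ge e^{-L}$. The actual budgets are $b_i=\bar b_ie^{\rho\xi_i}$, where the $\xi_i$ are uniform on $[0,1]$ and independent of each other and of the items. They are revealed to the statistician.

By (F3), the condition on multipliers always holds with $L=2+\log(1/\underline b)$.

**Theorem 2 (Upper bound).** Let $\alpha\in[0,1]$ and $\varepsilon,\delta\in(0,1)$. There is a rule that selects an observed equilibrium with the following guarantee. In every smoothed market, if
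$$t\ge\frac{\big(C(L+1)/\rho\big)^{2n}}{\underline b^{\,6}\,\delta^4\,\varepsilon^2},$$
then with probability at least $1-\delta$ some limit equilibrium satisfies $\|\beta^\gamma-\beta^*\|\le\varepsilon$ and $|\mathrm{REV}^\gamma-\mathrm{REV}^*|\le\varepsilon$. The constant $C$ is universal. Proof in Appendix D.2.

**Theorem 3 (Lower bound).** Let $0\le\alpha<1/2$. There are $c,\rho_0,n_0>0$, depending only on $\alpha$, with the following property. For each $n\ge n_0$ there are budgets $\bar b_i\ge c/n$ and supplies $\{s_q:q\in[\frac14,\frac34]\}$ such that, for **every** $b$ with $\|\log b-\log\bar b\|\le2\rho_0$:

1. Each market $(b,s_q)$ has a unique equilibrium. It has all $\beta_i^*\ge1/2$, and ties for the highest bid at a positive price have probability zero.
2. Let $q$ be uniform, $\varepsilon\le c$ and $t\le e^{cn}/\varepsilon^2$. Every estimator is within $\varepsilon$ of $\mathrm{REV}^*$ with probability at most $1/3$.

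Proof in Appendix D.3.

The family does not depend on $b$. Averaging over $b$ therefore gives a single supply that defeats the estimator under perturbed budgets. For fixed $\rho\le\rho_0$, fixed $L\ge\log2$ and $\underline b=c/n$, **the minimax sample complexity is $e^{\Theta(n)}/\varepsilon^2$**. With no bound on multipliers, Theorem 2 still gives $e^{O(n\log\log n)}/\varepsilon^2$.

Theorem 2 concerns one selected observed equilibrium. For the other observed equilibria we prove only the asymptotic guarantee of Theorem 1. Theorem 3 is a worst-case statement over supplies, and particular markets can be much easier.

We now return to unperturbed budgets. Consider all $n$-buyer markets with a unique equilibrium and $\min_ib_i\ge\underline b$. Let $T$ be the least $t$ for which some estimator is within $\varepsilon$ of $\mathrm{REV}^*$ with probability at least $2/3$ in each of them.

**Theorem 4 (Transition).** Let $n\ge3$ and $\varepsilon,\underline b\in(0,1]$.

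1. If $\alpha\ge1/2$, every market has a unique equilibrium, and $\mathrm{REV}^\gamma$ achieves
$$T\le\frac{C\log n}{\underline b\,\varepsilon^2(2\alpha-1+\varepsilon)^2}.$$
2. If $1/2\le\alpha<1$, $\underline b\le1/16$ and $\varepsilon\le(1-\alpha)/20$, then
$$T\ge\frac{c(1-\alpha)^2}{\underline b\,\varepsilon^2(2\alpha-1+\varepsilon)^2}.$$
3. If $\alpha<1/2$, and $\varepsilon$ and $\underline b$ are below a constant depending only on $\alpha$, then $T=\infty$.

The constants in parts 1 and 2 are universal. Proof in Appendix D.4.

### 3.3 Inference

To estimate $\sigma^2_{\rm REV}$ we only need $g$. Choose $\varepsilon_t\to0$ with $\sqrt t\,\varepsilon_t\to\infty$. For each $i$, solve the observed market again with budgets $b+\varepsilon_te_i$. Let $\mathrm{REV}^{\gamma,i}$ be the revenue of an equilibrium nearest to $\beta^\gamma$, and set $\hat g_i=(\mathrm{REV}^{\gamma,i}-\mathrm{REV}^\gamma)/\varepsilon_t$. Let $\hat\sigma^2_{\rm REV}$ be the empirical variance of $p^\gamma(1-\hat g^\top x^\gamma)$.

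**Theorem 5.** In the setting of Theorem 1(3), $\hat\sigma^2_{\rm REV}\to\sigma^2_{\rm REV}$ in probability, uniformly over the observed equilibria in $\mathcal N$. If $\sigma_{\rm REV}>0$, the interval
$$\mathrm{REV}^\gamma\pm z_{\delta/2}\,\hat\sigma_{\rm REV}/\sqrt t$$
covers $\mathrm{REV}^*$ with probability tending to $1-\delta$. Here $z_{\delta/2}$ is the upper $\delta/2$ normal quantile. Proof in Appendix D.5.

## 4 A/B Testing for Second-Price Auction Platforms

Each item now has two potential value vectors, with laws $s(0)$ and $s(1)$. For a limit equilibrium $\beta^*(w)$ in each arm $w$, the treatment effect is $\tau=\mathrm{REV}^*(1)-\mathrm{REV}^*(0)$.

We use the budget-split design of Liao and Kroer (2023). Fix $\pi_0,\pi_1>0$ with sum one. Each of $t$ items goes independently to arm $w$ with probability $\pi_w$. Arm $w$ has budgets $\pi_wb$, and each of its $t_w$ items has supply $\pi_w/t_w$. After dividing budgets, supply and revenue by $\pi_w$, this is an observed market as in Definition 2. Let $\hat\tau=\mathrm{REV}^\gamma(1)-\mathrm{REV}^\gamma(0)$.

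**Theorem 6 (Asymptotic validity).** For any $\alpha$, $s(0)$, $s(1)$ and almost every $b$, the following holds. If the equilibrium observed in arm $w$ converges in probability to $\beta^*(w)$, then
$$\sqrt t(\hat\tau-\tau)\ \xrightarrow{d}\ N\Big(0,\ \frac{\sigma^2_{\rm REV}(1)}{\pi_1}+\frac{\sigma^2_{\rm REV}(0)}{\pi_0}\Big).$$
If this variance is positive, the interval $\hat\tau\pm z_{\delta/2}\big(\sum_w\hat\sigma^2_{\rm REV}(w)/t_w\big)^{1/2}$ has asymptotic coverage $1-\delta$. Proof in Appendix D.5.

The convergence hypothesis is automatic when the limit equilibria are unique. Otherwise it specifies which equilibria the experiment compares.

**Theorem 7 (No design works with subexponential traffic).** Let $\alpha<1/2$, and let $n,\bar b,\rho_0$ be as in Theorem 3. There is a prior over laws of potential values such that, for every $b$ with $\|\log b-\log\bar b\|\le2\rho_0$:

1. Both arms have a unique equilibrium, and $|\tau|\ge c$ with probability at least $0.99$.
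2. Any procedure that sees both potential value vectors of $t\le e^{cn}$ items reports the sign of $\tau$ correctly with probability at most $\frac12+e^{-cn}$.

Here $c>0$ depends only on $\alpha$. Proof in Appendix D.3.

A procedure that sees both value vectors can simulate any experiment on these items. So Theorem 7 covers budget splits, switchbacks and adaptive designs, with unlimited computation.

## A Related Works

**Inference with equilibrium effects.** Liao and Kroer (2023; 2024a) treat the first-price equilibrium of Conitzer et al. (2022a), with fixed $n$ and a twice differentiable objective. Liao and Kroer (2024b) remove strict complementarity and keep smoothness. Budget splitting is described by Liu et al. (2021). Munro et al. (2021) study experiments in a general market equilibrium under regularity conditions.

**Second-price pacing.** Conitzer et al. (2022b) prove existence for finite markets and give examples of multiplicity and sensitivity. Chen et al. (2024), Chen and Li (2025) and Liu (2026) prove computational hardness. From this literature we take the idea that a losing bid can carry a signal by setting the winner's price.

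Closest to our positive results are Afiouni and Kroer (2026). In smooth markets they prove uniqueness and convergence of dynamics when the price effect of rivals, net of displacement, is less than half of a buyer's spend. They also compute approximate equilibria in sampled markets under such conditions. Lemma 1 is a finite-difference counterpart of their diagonal dominance calculation, and the weight $1/2$ in Theorem 4 has the same origin as their one half. Theorems 1, 2, 5 and 6 assume no dominance.

**Chaos in autobidding.** Paes Leme et al. (2024) and Anagnostides et al. (2026) exhibit complex behavior of bidding dynamics over time. Our lower bound concerns how a unique static equilibrium depends on the value distribution.

**Techniques.** The chart adapts the parametrization of Minty (1962). Generic finiteness and oddness follow the method of Debreu (1970) and Dierker (1972), extended to nonsmooth demand by Rader (1973). The perturbation model follows Spielman and Teng (2004). Etessami and Yannakakis (2010) showed that an approximate fixed point can be very far from an exact one. Our lower bound iterates a sawtooth map, as in Telgarsky (2016), and counts its branches in the manner of Lasota and Yorke (1973).

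## B Omitted Properties of Equilibria

For nonempty $S\subseteq[n]$ define
$$m_S(y)=\mathbb E\big[p(\theta,y)\,\mathbb 1\{W(\theta,y)=S\}\big].$$
Given an allocation $x$, let $x_S$ be its price-weighted average over $\{W=S\}$. If $m_S(y)=0$, let $x_S$ be any probability vector on $S$. The spend vector is then $\sum_Sm_S(y)x_S$. Hence the set of possible spend vectors at $y$ is the compact convex set
$$Z(y)=\Big\{\sum_Sm_S(y)x_S:\ x_S\text{ a probability vector on }S\Big\}\subseteq[0,1]^n.$$

**Proof of Lemma 1.** Let $S=\{i:y_i'-y_i=\eta\}$. Every $i\in S$ has $y_i<0$, so she spends exactly $b_i$ at $y$.

Take an item with $p(\theta,y)>0$ and $W(\theta,y)\cap S\ne\emptyset$. At $y'$ the highest bid in $S$ is $e^\eta M_1$, and every bid outside $S$ is strictly smaller. So $S$ wins the whole item. The second-highest bid is at least $e^{-\eta}M_2$. Therefore
$$p(\theta,y')-\varphi(\eta)p(\theta,y)\ge\alpha(1-\alpha)(e^\eta-e^{-\eta})(M_1-M_2)\ge0.$$
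These items account for all the spend of $S$ at $y$. Integrating over them gives
$$\sum_{i\in S}b_i'\ge\sum_{i\in S}\zeta_i'\ge\varphi(\eta)\sum_{i\in S}b_i .$$
Some $i\in S$ therefore has $b_i'\ge\varphi(\eta)b_i$. ∎

**Proof of Lemma 2.** *Existence.* The support function of $Z(y)$ in direction $a$ is $\mathbb E[p(\theta,y)\max_{i\in W(\theta,y)}a_i]$. By (F1), (F2) and Fatou's lemma, it is upper semicontinuous in $y$. So $Z$ has a closed graph.

Put $b_i(y)=e^{z_i-2y_i}$ and $K=\prod_i[\min(0,z_i/3)-1,\,0]$. By Kakutani's theorem, the correspondence
$$(y,\zeta)\mapsto\Big(\arg\max_{y'\in K}\langle y',b(y)-\zeta\rangle\Big)\times Z(y)$$
on $K\times[0,1]^n$ has a fixed point. There, $\zeta_i<b_i(y)$ forces $y_i=0$. If $\zeta_i>b_i(y)$, then $y_i$ is at its lower limit, so $3y_i<z_i$. This gives $\zeta_i\le e^{y_i}<b_i(y)$, a contradiction. So $y$ is an equilibrium for $b(y)$.

*Uniqueness and part 1.* Take pairs $(y,u)$ and $(y',u')$ for $z$ and $z'$, with $\eta=\|y'-y\|>0$. After swapping them if necessary, Lemma 1 gives an $i$ with
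$$z_i'-z_i\ge2\eta+\log\varphi(\eta)\ge\eta .$$
Hence $\|y'-y\|\le\|z'-z\|$. The bound for $U=z-2Y$ follows.

*Parts 2 and 3.* By (F3), $\min(0,U_i)\le Y_i\le0$, which is part 2. As $\psi$ is increasing, $U_i(z)<u_i$ when $z_i\le l_i$, and $U_i(z)>u_i$ when $z_i\ge r_i$. So for $z^0$ interior to $\mathcal D$, the straight-line homotopy from $U(z)-u$ to $z-z^0$ has no zero on $\partial\mathcal D$. The degree is therefore $1$. ∎

For two supplies $s,s'$, let $\Delta(s,s')=\sum_S\sup_y|m_S(y)-m_S'(y)|$, where primes refer to $s'$.

**Lemma 3 (Change of supply).** Write $\Delta=\Delta(s,s')$. Then $\sup_y|R(y)-R'(y)|\le\Delta$, and:

1. Let $y$ be an equilibrium for $(b,s)$ with allocation $x$, and put $\chi=\sum_S(m_S'(y)-m_S(y))x_S$. Then $\|\chi\|\le\Delta$. If $b+\chi>0$, then $y$ is an equilibrium for $(b+\chi,s')$.
2. If $e^{z_i}\ge a$ for all $i$ and $\Delta\le a/2$, then $\|U'(z)-U(z)\|\le4\Delta/a$.

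*Proof.* The revenue bound holds because $R=\sum_Sm_S$. Under $s'$, the allocation $\theta\mapsto x_{W(\theta,y)}$ has spend $\zeta+\chi$. This proves part 1.

For part 2, the budgets $e^{U_i(z)}$ are at least $a$ by Lemma 2(2). By part 1, $Y(z)$ is an $s'$-equilibrium for log budgets within $2\Delta/a$ of $U(z)$. So $Y(z)=Y'(z')$ for some $z'$ with $\|z'-z\|\le2\Delta/a$. Hence $\|Y'(z)-Y(z)\|\le2\Delta/a$, and $U'-U=-2(Y'-Y)$ finishes the proof. ∎

## C Technical Lemmas

### C.1 An empirical process bound

We use the following results from van der Vaart and Wellner (1996, Theorems 2.5.2, 2.6.7, 2.10.6 and 2.14.1). A suitably measurable VC-subgraph class of index $V$ with values in $[0,1]$ is Donsker and satisfies $\mathbb E\sup_f|(P_t-P)f|\le C\sqrt{V/t}$. Finite sums and products of uniformly bounded Donsker classes are Donsker. On a Donsker class, $\sqrt t(P_t-P)$ is asymptotically equicontinuous in $L^2(P)$.

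**Lemma 4.** Each class $\mathcal F_S=\{p(\cdot,y)\mathbb 1\{W(\cdot,y)=S\}:y\le0\}$ is Donsker. Moreover, $\Delta_t=\Delta(s,P_t)$ satisfies $\mathbb E\Delta_t\le C3^n/\sqrt t$.

*Proof.* The functions are jointly Borel in $(\theta,y)$, which gives the required measurability. Whether a fixed point $(\theta,a)$ lies in the subgraph is determined by the signs of at most $2n^2$ affine functions of $\beta$. These are $\beta_iv_i-\beta_jv_j$ and $\alpha\beta_iv_i+(1-\alpha)\beta_jv_j-a$.

For $N$ points, these functions have at most $(CnN)^n$ sign patterns. This is less than $2^N$ when $N$ is a large multiple of $n^2$. So the VC index is $O(n^2)$. Summing over $S$ gives $\mathbb E\Delta_t\le Cn2^n/\sqrt t\le C3^n/\sqrt t$. ∎

### C.2 Markets that compute networks

Fix $\alpha<1/2$. In this subsection and in D.3, constants depend only on $\alpha$. Define the following.

- If $\alpha>0$, choose $\nu\in[\frac12,1)$ with $\Lambda=(1-\alpha)\nu/\alpha>1$. Set $\Lambda'=\Lambda$ and $(A,A_0)=(\alpha,0)$.
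- If $\alpha=0$, set $\nu=\frac12$, $\Lambda=2$, $\Lambda'=4$ and $(A,A_0)=(\frac18,\frac1{16})$.

In both cases let $r=(1-\nu)/2$, so that $1-r>\nu$ and $r\le\frac14$.

A *network* has gates $1,\dots,N$, an output gate $o$, and an input $X_0=q\in[0,1]$. Gate $j$ has an offset $d_j\in(0,D)$, where $D\ge1$. It has weights $\lambda_{ji}\ge0$, with $\lambda_{jj}=0$ and $\sum_{i\ge0}\lambda_{ji}\le\Lambda$. A *solution* is a vector of signals with
$$X_j=\Big(d_j-\sum_{i\ge0}\lambda_{ji}X_i\Big)_+,\qquad j=1,\dots,N.\tag{2}$$

Let $\kappa=r/D$ and $0<\mu\le1/(2N)$. The associated market has one buyer for each gate and a buyer $0$ with budget larger than $1$. Its supply $s_q$ has the following parts, where unlisted values are zero.

- The *readout* has mass $\frac12$, with $v_0=1$ and $v_o=\nu$.
- *Block* $j$ has mass $\mu$, and all its items have $v_j=1$. It contains these disjoint pieces:
  - for each $i\ge1$, mass $\mu\lambda_{ji}/\Lambda'$ with $v_i=\nu$;
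  - mass $\mu\lambda_{j0}/\Lambda'$ with $v_0=\nu(1-\kappa B)$, where $B\sim\mathrm{Bernoulli}(q)$;
  - if $\alpha=0$, mass $\mu(\log2)/8$ on which $v_0$ has density $1/(v\log2)$ on $[\frac12,1]$;
  - the remainder, on which $j$ is the only bidder.
- All remaining supply is worthless.

The offsets enter only through the budgets,
$$b_j=\mu\Big[A\Big(1-\kappa d_j+\sum_i\lambda_{ji}\Big)-A_0\Big].\tag{3}$$
These satisfy $c\mu\le b_j\le\mu A(1+\Lambda)$.

**Lemma 5 (Simulation).** The equilibria are exactly the vectors with $\beta_0=1$ and $\beta_j=1-\kappa X_j$, where $X$ solves (2). Their revenue is
$$\mathrm{const}-c_1X_o+\sum_jR_j,\qquad c_1=(1-\alpha)\nu\kappa/2\ge\kappa/8.\tag{4}$$
Here $R_j$ is the revenue of block $j$. It changes by at most $\mu\kappa$ times the largest change among $X_j$ and the inputs of gate $j$.

*Proof.* Buyer $0$ cannot exhaust her budget, so $\beta_0=1$. Put $\tilde\beta_0=1-\kappa q$, and $\tilde\beta_i=\beta_i$ for $i\ge1$.

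Suppose all multipliers exceed $\nu$. Then gate $j$ buys only in block $j$. She wins all of it, except, when $\alpha=0$, the items with $v_0>\beta_j$. Adding her payments gives
$$\zeta_j=\mu\Big[A\Big(\beta_j+\sum_i\lambda_{ji}\tilde\beta_i\Big)-A_0\Big].\tag{5}$$
For $\alpha=0$, the continuous piece contributes $\mu(\beta_j-\frac12)/8$ to this sum.

Now take any equilibrium. Let $j$ be a gate with the smallest multiplier, and suppose $\beta_j\le1-r$. On the readout and in the other blocks she bids at most $\nu\beta_j$, and she is outbid. In her own block she spends at most the value of (5) at $\beta_j=1-r$ and $\tilde\beta\equiv1$. This is less than $b_j$, because $\kappa d_j<r$. That contradicts $\beta_j<1$.

So all multipliers exceed $1-r>\nu$, and (5) applies. Write $X_j=(1-\beta_j)/\kappa\ge0$. By (3), the equilibrium conditions say that $X_j+\sum_i\lambda_{ji}X_i\ge d_j$, with equality if $X_j>0$. This is (2). Conversely, a solution of (2) has $X_j<D$, so (5) applies and the solution gives an equilibrium.

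The readout earns $\frac12[\alpha+(1-\alpha)\nu\beta_o]$, which gives (4). The bound on $R_j$ holds because prices are 1-Lipschitz in the bids, and the mean price on the Bernoulli piece is affine in $\tilde\beta_0$ and $\beta_j$. ∎

**Lemma 6 (A robust sawtooth).** There are constants $\ell$, $D\ge2$ and $\omega\in(0,\frac14]$, and an acyclic network with $\ell$ gates and offsets in $(\omega,D-\omega)$, with the following property. After any change of the offsets by at most $\omega$ each, the output is a continuous function $[0,1]\to[0,1]$ of the input. It is piecewise affine with slopes $\pm3$, and its three breakpoints are at least $1/5$ apart.

*Proof.* For input $x$, three gates compute $h_j=(j/4-x)_+$, $j=1,2,3$. Our target is
$$F(x)=\tfrac{25}8-3x-6h_3+6h_2-6h_1=\tfrac18+3\,\mathrm{dist}\big(x,\{0,\tfrac12,1\}\big)\in\big[\tfrac18,\tfrac78\big].$$

Given $a\ne0$ and a signal $h\in[0,1]$, we can produce $ah+\mathrm{const}$ as follows. Since $\Lambda>1$, there is $m\ge1$ with $\Lambda^m\ge|a|$ and $(-1)^m=\operatorname{sign}a$. Use a chain of $m$ gates, each with weight $|a|^{1/m}$. Choose their offsets in order, large enough that every signal in the chain is at least $1$.

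Four such chains produce $12x$, $24h_3$, $-24h_2$ and $24h_1$, up to additive constants. A last gate gives each of them weight $\frac14$. With a suitable positive offset, it outputs $F(x)$.

Changing the offsets by at most $\omega$ moves every signal by $O(\omega)$, uniformly in $x$. For small $\omega$, the chain gates and the last gate stay strictly positive, and the output stays in $[0,1]$. The weights are unchanged. So only the additive constant and the three breakpoints of $F$ move, each by $O(\omega)$. ∎

## D Proofs for Main Theorems

### D.1 Proof of Theorem 1

*Almost every $b$ is regular.* By Rademacher's theorem, the Lipschitz maps $Y$ and $R\circ Y$ are differentiable off a null set. The Lipschitz map $U$ sends that set to a null set. By the area formula, $U(\{\det DU=0\})$ is also null. If $u=\log b$ avoids both images, then $b$ is regular.

*Part 1.* Let $z^*\in U^{-1}(u)$. Since $U(z)-u=DU(z^*)(z-z^*)+o(\|z-z^*\|)$ with $DU(z^*)$ invertible, $z^*$ is an isolated solution of local degree $\pm1$. The set $U^{-1}(u)$ is compact, so it is finite. The local degrees sum to $1$ by Lemma 2(3), so their number is odd.

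The same expansion gives
$$z-z^*=DU(z^*)^{-1}(U(z)-u)+o(\|U(z)-u\|)\quad\text{as }z\to z^*.$$
Let $\Phi=(e^Y,R\circ Y)$. Then (1) holds with
$$\Gamma=\begin{pmatrix}G\\ g^\top\end{pmatrix}=D\Phi(z^*)\,DU(z^*)^{-1}\operatorname{diag}(b)^{-1}.$$

*Part 2.* Suppose $y^k$ are limit equilibria for budgets $b^k\to b$. By Lemma 2(2), their chart points are bounded, and every accumulation point lies in $U^{-1}(u)$. Together with (1), this shows that for $b'$ near $b$, every limit equilibrium for $b'$ is within $O(\|b'-b\|)$ of one for $b$.

By Lemma 3(1), with probability tending to one, every observed equilibrium is a limit equilibrium for $b-\chi^\gamma$, where
$$\chi^\gamma=\sum_Sx_S^\gamma\,(P_t-P)\big[p(\cdot,y^\gamma)\mathbb 1\{W(\cdot,y^\gamma)=S\}\big],\qquad\|\chi^\gamma\|\le\Delta_t=O_p(t^{-1/2}).$$
So all observed equilibria are within $O_p(t^{-1/2})$ of the limit set.

Conversely, $U$ has degree $\pm1$ at $u$ on every small ball around $z^*$. By Lemma 3(2), $U_t\to U$ uniformly on that ball, in probability. So with probability tending to one, $U_t(z)=u$ has a solution in the ball. The previous paragraph places the corresponding equilibrium within $O_p(t^{-1/2})$ of $\beta^*$.

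*Part 3.* We first show that ties do not matter:
$$\text{if }m_S(y^*)>0,\text{ then the columns of }\Gamma\text{ indexed by }S\text{ are equal.}\tag{6}$$
Pick $j\in S$ with $(x_S^*)_j>0$, and any $i\in S$. Moving a small share of these tied items from $j$ to $i$ shows that $y^*$ is a limit equilibrium for $b+a(e_i-e_j)$, for all small $a>0$. By (1), $\Gamma(e_i-e_j)=0$.

For a family $x=(x_S)$ of probability vectors, define $f_{y,x}(\theta)=p(\theta,y)\,\Gamma x_{W(\theta,y)}$. Then $\Gamma\chi^\gamma=(P_t-P)f_{y^\gamma,x^\gamma}$. Each coordinate of $f_{y,x}$ is a sum of bounded multiples of members of the classes $\mathcal F_S$. So these functions form a Donsker class.

For almost every $\theta$, either $p^*(\theta)=0$ or $m_{W(\theta,y^*)}(y^*)>0$. By (F1), (F2) and (6),
$$\sup_x\|f_{y,x}(\theta)-p^*(\theta)\Gamma x^*(\theta)\|\to0\quad\text{as }y\to y^*,\ \text{for almost every }\theta.\tag{7}$$
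The functions are bounded, so the convergence also holds in $L^2(P)$. By part 2 and asymptotic equicontinuity, uniformly over the observed equilibria in $\mathcal N$,
$$\Gamma\chi^\gamma=(P_t-P)[p^*\Gamma x^*]+o_p(t^{-1/2}),\qquad\mathrm{REV}^\gamma-R(y^\gamma)=(P_t-P)p^*+o_p(t^{-1/2}).$$
Substituting $b'=b-\chi^\gamma$ in (1) gives both expansions. ∎

*Efficiency.* For bounded $h$ with $\mathbb Eh=0$, repeat parts 2 and 3 with the supply $(1+ah)s$ in place of $P_t$. Now $\Delta=O(|a|)$, and dominated convergence in (7) replaces equicontinuity. Equilibria near $\beta^*$ exist, and their revenue is $\mathrm{REV}^*+a\,\mathbb E[D_{\rm REV}h]+o(a)$. Such scores $h$ are dense among mean-zero functions in $L^2(P)$. So $D_{\rm REV}$ is the efficient influence function.

### D.2 Proof of Theorem 2

*The selection rule.* Let $u=\log b$. Tile $\mathbb R^n$ by the cubes of the grid $\varepsilon\mathbb Z^n$, and let $\mathcal G$ be the union of their boundaries. Take a grid box $\mathcal D=\prod_i[l_i,r_i]$ with $\psi(u_i)-2\le l_i\le\psi(u_i)-1$ and $r_i>u_i$.

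Look for a cube $Q\subseteq\mathcal D$ with $u\notin U_t(\partial Q)$ and $\deg(U_t,Q,u)\ne0$. Such a cube contains a solution $z^\gamma$ of $U_t(z)=u$, and we return $y^\gamma=Y_t(z^\gamma)$. If there is no such cube, we return any observed equilibrium.

*The budgets avoid the image of the grid.* Put $H=2L+4$ and
$$w=\frac{\delta\varepsilon}{2n}\Big(\frac{\rho}{10H}\Big)^n.$$
Call $u$ *bad* if $\|U(z)-u\|\le w$ for some $z\in\mathcal G$. For such a $z$ we have $\|U(z)-\log\bar b\|\le2\rho$, so $-L\le Y_i(z)\le0$ for all $i$. Hence $z=U(z)+2Y(z)$ lies in a fixed cube $K$ of side $H$.

The set $\mathcal G\cap K$ lies in at most $2nH/\varepsilon$ coordinate hyperplanes. The part of each in $K$ is covered by at most $(2H/w)^{n-1}$ sets of diameter $w$. Since $U$ is 3-Lipschitz, the $w$-neighborhood of the image of one such set lies in a cube of side $5w$. The density of $u$ is at most $\rho^{-n}$. Therefore
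$$\mathbb P(u\text{ is bad})\le\frac{2nH}{\varepsilon}\Big(\frac{2H}{w}\Big)^{n-1}\Big(\frac{5w}{\rho}\Big)^n=\frac{nw}{\varepsilon}\Big(\frac{10H}{\rho}\Big)^n=\frac\delta2.$$

*The two charts are close.* On $\mathcal D$ we have $e^{z_i}\ge a:=e^{-2}\underline b^{\,3}$. By Lemma 4 and Markov's inequality, the stated sample size gives $\Delta_t\le aw/4$ with probability at least $1-\delta/2$. On this event, Lemma 3(2) gives $\|U_t-U\|\le w$ on $\mathcal D$.

*Conclusion.* Suppose this event holds and $u$ is not bad. The straight-line homotopy from $U$ to $U_t$ then avoids $u$ on $\mathcal G\cap\mathcal D$. So $\deg(U_t,Q,u)=\deg(U,Q,u)$ for every cube $Q\subseteq\mathcal D$. These degrees sum to $1$, so the rule finds a cube.

That cube also contains a solution $z^*$ of $U(z)=u$. With $y^*=Y(z^*)$,
$$\|y^\gamma-y^*\|=\tfrac12\|z^\gamma-z^*\|\le\varepsilon/2 .$$
Thus $\|\beta^\gamma-\beta^*\|\le\varepsilon/2$. By (F1) and Lemma 3, the revenues differ by at most $\varepsilon/2+\Delta_t\le\varepsilon$. ∎

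### D.3 Proofs of Theorems 3 and 7

*The markets.* Let $k=\lfloor(n-2)/\ell\rfloor$. Start with a gate computing $(1-q)_+$. Follow it by $k$ copies of the network of Lemma 6, each taking the previous output as its input. Form the market of Appendix C.2 with $\mu=1/(2n)$. Buyer $0$ and any unused buyers get budget $2$, and unused buyers have zero values. This defines $s_q$ and budgets $\bar b_i\ge c/n$.

By (3), multiplying a budget by $e^\xi$ with $|\xi|\le1$ changes its offset by at most $2|\xi|(1+\Lambda)/\kappa$. So for a small constant $\rho_0$, every admissible $b$ corresponds to offsets changed by at most $\omega$, and buyer $0$'s budget stays above $1$. Fix such a $b$.

The network is acyclic, so it has exactly one solution. By Lemma 5 the equilibrium is unique, and all multipliers exceed $1-r\ge\frac34$. The top two bids on an item with a positive price differ almost surely. This proves Theorem 3(1). Write $\mathrm{REV}(q)$ for the equilibrium revenue.

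*Counting branches.* Let $x_j(q)$ be the output of copy $j$, and let $x_0(q)$ be the output of the first gate. On $[\frac14,\frac34]$, $x_0$ is affine with slope $-1$ and takes values in $[0,1]$. So this interval splits into some number $N_j$ of *branches* on which $x_j$ is affine with slope $\pm3^j$, and $N_0=1$.

The images of these branches have total length $3^j/2$. An image of length $\lambda$ contains at most $1+5\lambda$ breakpoints of the next copy, so its branch splits into at most $2+5\lambda$ parts. Hence $N_{j+1}\le2N_j+\frac52\,3^j$. By induction, $N_k\le\frac52\,3^k$.

Every signal in copy $j$ is $C3^j$-Lipschitz in $q$. So the term $\sum_jR_j$ in (4) is $(C3^k/n)$-Lipschitz in $q$. For $n\ge n_0$, and for $q,q'$ in the same branch of $x_k$, it follows that
$$|\mathrm{REV}(q)-\mathrm{REV}(q')|\ge\tfrac12c_13^k|q-q'|.$$

Divide $[\frac14,\frac34]$ into $J$ equal cells $I_1,\dots,I_J$. The common refinement of cells and branches has at most $N_k+J$ intervals. Therefore
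$$\sum_{j=1}^J\sup_{a\in\mathbb R}\mathrm{Leb}\{q\in I_j:|\mathrm{REV}(q)-a|\le\varepsilon\}\le(N_k+J)\frac{4\varepsilon}{c_13^k}\le C\varepsilon\big(1+J3^{-k}\big).\tag{8}$$

*The data reveal little about $q$.* An item from $s_q$ is a randomized function of one $\mathrm{Bernoulli}(q)$ variable. So $\mathrm{KL}(s_q\|s_{q'})\le\frac{16}3(q-q')^2$ for $q,q'\in[\frac14,\frac34]$. By Pinsker's inequality,
$$\mathrm{TV}(s_q^{\otimes t},s_{q'}^{\otimes t})\le2\sqrt t\,|q-q'|.\tag{9}$$

*Proof of Theorem 3(2).* Generate the data from the center of the cell containing $q$, instead of from $q$ itself. By (9), this changes the success probability by at most $\sqrt t/(2J)$. After the change, the estimate is independent of $q$ given the cell. By (8), the original success probability is at most
$$\frac{\sqrt t}{2J}+C\varepsilon\big(1+J3^{-k}\big).$$
Take $J=\lceil5\sqrt t\rceil$. The bound becomes $\frac1{10}+C\varepsilon+C\varepsilon\sqrt t\,3^{-k}$. Since $k\ge n/(2\ell)$ for large $n$, this is at most $\frac13$ when $\varepsilon\le c$, $t\le e^{cn}/\varepsilon^2$ and $n\ge n_0$, for small enough $c$. ∎

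*Proof of Theorem 7.* Take $J=3^k$. Choose a cell uniformly, then choose $q(0)$ and $q(1)$ independently and uniformly in it. Let the two potential value vectors of each item be independent, with laws $s_{q(0)}$ and $s_{q(1)}$. This prior does not depend on $b$.

Condition on the cell and on $q(0)$, and apply (8). This gives $\mathbb P(|\tau|\le\varepsilon)\le C\varepsilon$, which proves part 1.

Exchanging $q(0)$ and $q(1)$ preserves the prior and reverses the sign of $\tau$. By (9), it changes the law of the data by at most $2\sqrt t/J$ in total variation. So the probabilities of a correct answer before and after the exchange sum to at most $1+2\sqrt t/J$. The overall success probability is at most $\frac12+\sqrt t\,3^{-k}$, which proves part 2. ∎

### D.4 Proof of Theorem 4

*Part 1.* For $\alpha\ge\frac12$ and $\eta\ge0$,
$$\varphi(\eta)=\cosh\eta+(2\alpha-1)\sinh\eta\ge1+(2\alpha-1)\eta+\eta^2/2.\tag{10}$$
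Lemma 1 with $b'=b$ now gives uniqueness.

Let $a=\varepsilon(2\alpha-1+\varepsilon)/16$ and $\chi=(P_t-P)[p^*x^*]$. The variable $p^*x_i^*$ lies in $[0,1]$ and has variance at most $b_i$. By Bernstein's inequality,
$$\mathbb P(|\chi_i|>ab_i)\le2e^{-ta^2b_i/3}.$$
Combine a union bound over $i$ with Hoeffding's inequality. At the stated sample size, with probability at least $2/3$, we have $|\chi_i|\le ab_i$ for all $i$ and $|(P_t-P)p^*|\le\varepsilon/2$.

On this event, $(y^*,x^*)$ is an equilibrium for $(b+\chi,P_t)$, while $y^\gamma$ is one for $(b,P_t)$. Let $\eta=\|y^\gamma-y^*\|$. Lemma 1, applied to the supply $P_t$, gives $\varphi(\eta)\le1/(1-a)\le1+2a$. By (10), $\eta\le\varepsilon/2$. Then (F1) gives $|\mathrm{REV}^\gamma-\mathrm{REV}^*|\le\varepsilon$.

In parts 2 and 3 we use three buyers and give any others zero values and budget $2$. If two markets with the same budgets have revenues more than $2\varepsilon$ apart, a successful estimator requires their data laws to be at total variation distance at least $1/3$.

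*Part 2.* Define
$$h=\frac{5\varepsilon}{1-\alpha}\le\frac14,\qquad E=2\alpha-1+10\varepsilon,\qquad p_\pm=\frac{1-10\varepsilon\pm hE}{2}\ge\frac14 .$$
Buyer $0$ has budget $2$, and buyers $1$ and $2$ have budget $\underline b$. In market $\pm$, the supply has:

- mass $\underline b/p_\pm$ with $(v_1,v_2)=(1,1-2h)$;
- mass $\underline b/p_\mp$ with $(v_1,v_2)=(1-2h,1)$;
- mass $\frac12$ with $v_0=v_1=1$.

These masses sum to at most $1$, and the rest is worthless.

Take $\beta_0=1$, $\beta_1=(1\pm h)/2$ and $\beta_2=(1\mp h)/2$. Since $(1-2h)(1+h)<1-h$, buyer $1$ wins the first type at price $p_\pm$, and buyer $2$ wins the second at price $p_\mp$. Both exhaust their budgets, so this is the unique equilibrium. Its revenue is $2\underline b+\frac12[\alpha+(1-\alpha)\beta_1]$.

The two revenues differ by $(1-\alpha)h/2=2.5\varepsilon$. The divergence between the supplies is
$$\mathrm{KL}=\underline b\Big(\frac1{p_-}-\frac1{p_+}\Big)\log\frac{p_+}{p_-}\le64\,\underline b\,h^2E^2 .$$
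Pinsker's inequality gives $t\ge c/(\underline b\,h^2E^2)$, which is the claim.

*Part 3.* For $\lambda\in(0,1)$ and $h=(1-\lambda)/2$, consider the network
$$X_1=(1-\lambda X_2-hq)_+,\qquad X_2=(1-\lambda X_1)_+,$$
with output gate $1$, $D=2$ and $\mu=1/128$. These equations define a contraction. Its unique solution has $X_1=(1-q/2)/(1+\lambda)$.

Moving $q$ from $0$ to $1$ changes $X_1$ by at least $1/4$, and changes every signal by at most $1$. By Lemma 5, revenue changes by at least $\kappa/32-2\mu\kappa=\kappa/64$. The budgets do not depend on $q$, and they are bounded below independently of $\lambda$.

The two supplies differ only on mass at most $h$. So for any fixed $t$, the total variation distance between the data laws is at most $th$, which tends to $0$ as $\lambda\to1$. ∎

### D.5 Proofs of Theorems 5 and 6

*Theorem 5.* The degree argument of D.1 also applies to the budgets $b+\varepsilon_te_i$. So their observed equilibrium nearest to $\beta^\gamma$ converges to $\beta^*$ in probability. By Lemma 3(1), it is a limit equilibrium for budgets $b+\varepsilon_te_i+O_p(t^{-1/2})$.

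By (1) and $t^{-1/2}=o(\varepsilon_t)$,
$$\mathrm{REV}^{\gamma,i}=\mathrm{REV}^*+\varepsilon_tg_i+o_p(\varepsilon_t).$$
Also $\mathrm{REV}^\gamma=\mathrm{REV}^*+o_p(\varepsilon_t)$. Hence $\hat g\to g$ in probability.

Let $\Theta_\eta$ be the set of items on which, at $y^*$, some bid is strictly below $M_1$ and at least $e^{-2\eta}M_1$. Then $s(\Theta_\eta)\to0$ as $\eta\to0$. If $\|y^\gamma-y^*\|\le\eta$, every item outside $\Theta_\eta$ has $W(\theta,y^\gamma)\subseteq W(\theta,y^*)$. Almost surely, (6) and (F1) give $p^\gamma g^\top x^\gamma=p^\gamma g^\top x^*$ on all such sampled items.

All these functions are bounded. Apply the law of large numbers to $\Theta_\eta$ and let $\eta\to0$. This gives
$$P_t\big|p^\gamma(1-\hat g^\top x^\gamma)-p^*(1-g^\top x^*)\big|^2\to0$$
in probability. So the empirical variance converges to $\sigma^2_{\rm REV}$. Every bound used is uniform over the observed equilibria in $\mathcal N$. Coverage follows from Theorem 1 and Slutsky's lemma. ∎

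*Theorem 6.* Almost every $b$ is regular for both $s(0)$ and $s(1)$. Condition on the treatment assignments. The arms are then independent i.i.d. samples, and $t_w/t\to\pi_w$ almost surely.

The expansion in Theorem 1(3) is uniform over the equilibria near $\beta^*(w)$, so it applies however the equilibrium is selected. Thus $\hat\tau-\tau$ is a difference of two independent sample means of bounded mean-zero functions, plus $o_p(t^{-1/2})$. The classical CLT gives the conditional limit law, and dominated convergence removes the conditioning. Theorem 5 and Slutsky's lemma give the coverage statement. ∎
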